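\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\conv}{conv}

\title[A short proof of the asymptotic EGZ bounds]{A short proof of the asymptotic Erd\H{o}s--Ginzburg--Ziv bound for $\mathbb Z_n^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B30, 11B50, 52B20}
\keywords{Zero-sum sequence, Erd\H{o}s--Ginzburg--Ziv constant, hollow set, lattice polytope}

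\begin{document}

\begin{abstract}
Let $\mathsf s(\Z_n^r)$ be the smallest length that forces a sequence over $\Z_n^r$ to have $n$ terms with sum zero. Han and Zhang recently showed that
\[
\mathsf s(\Z_n^3)=9n+o(n)
\]
for odd $n$, and that $\mathsf s(\Z_n^r)\le\bigl(\binom{2r-1}{r}+1\bigr)n+o_r(n)$. We give a shorter proof of both results that treats all moduli at once. A greedy argument splits a sequence into boundedly many pieces that behave like constant sequences, and a convexity argument over the $p$-adic integers recombines them. We also prove the nine-point bound for hollow sets in rank three, which the earlier proof quotes.
\end{abstract}

\maketitle

\section{Introduction}

For positive integers $n$ and $r$, let $\mathsf s(\Z_n^r)$ be the smallest $t$ for which any $t$ elements of $\Z_n^r$, not necessarily distinct, include $n$ with sum zero. This is the \emph{Erd\H{o}s--Ginzburg--Ziv constant}; see \cite{GG} for background. It equals $2n-1$ for $r=1$ \cite{EGZ} and $4n-3$ for $r=2$ \cite{Reiher}. Alon and Dubiner \cite{AD} showed that it grows linearly in $n$ in every fixed rank, and Han and Zhang \cite{HZr} obtained the bound $\binom{2r}{r}(n-1)+1$. In the other direction, Harborth \cite{Harborth} gave the lower bound $2^r(n-1)+1$, which Elsholtz \cite{Elsholtz} improved in rank three to
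\begin{equation}\label{eq:lower}
\mathsf s(\Z_n^3)\ge 9n-8\qquad(n\ge3\text{ odd}).
\end{equation}

\begin{conj*}
The bound \eqref{eq:lower} is always attained.
\end{conj*}

For a prime $p$, a set $A\subseteq\Z_p^r$ is \emph{$p$-hollow} if $p$ elements of $A$, with repetition allowed, have sum zero only when they are all equal. Write $w(\Z_p^r)$ for the largest size of such a set. Zakharov \cite{Zakharov} proved that $\mathsf s(\Z_p^r)=w(\Z_p^r)p+o_r(p)$. Han and Zhang \cite{HZ} then passed from primes to arbitrary moduli and obtained the following two theorems.

\begin{theorem}\label{thm:main}
As $n\to\infty$, $\mathsf s(\Z_n^3)\le9n+o(n)$. Hence $\mathsf s(\Z_n^3)=9n+o(n)$ along the odd integers.
\end{theorem}

\begin{theorem}\label{thm:transfer}
Fix positive integers $r$ and $W$ such that $w(\Z_p^r)\le W$ for all but finitely many primes $p$. Then $\mathsf s(\Z_n^r)\le Wn+o_{r,W}(n)$ as $n\to\infty$. The value $W=\binom{2r-1}{r}+1$ is allowed for every $r$.
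\end{theorem}

We give a shorter proof of both. We keep the two-stage plan of \cite{HZ}, decomposition followed by recombination, and simplify each stage.

The decomposition in \cite{HZ} is confined to prime powers. It groups terms into blocks, passes to smaller moduli, and selects cosets by a maximization with several cases. The linear bound of \cite{AD} is needed both to form the blocks and to return to general $n$. We instead run the greedy pairing of Alon and Dubiner on the sequence itself, and let the ambient subgroup shrink as terms are used up. This gives one dichotomy, valid for every modulus, from which the decomposition follows by a short induction. There are no blocks, and no earlier upper bound on $\mathsf s(\Z_n^r)$ is used. For prime moduli, related decompositions appear in \cite{PZ,Zakharov}.

For the recombination we borrow from \cite[Section~4]{HZ} the lattices of relations, the admissible vectors, and the idea of specializing to a prime. The use of convexity goes back to \cite{Zakharov}. Our change is to specialize to the $p$-adic integers instead of the field with $p$ elements. A sum that vanishes modulo $p$ can then be divided by $p$, so the bound on hollow sets applies directly. The rational representatives and comparisons of supports in \cite{HZ} become unnecessary, and a short Fourier computation replaces the Hausdorff limits.

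Theorem~\ref{thm:main} also needs the bound $w(\Z_p^3)\le9$ for large $p$, which \cite{HZ} quotes from Zakharov. The published version of \cite{Zakharov} states this bound but omits the proof, referring to an appendix of its fourth arXiv version for the corresponding statement about polytopes. We therefore prove it in full. Apart from textbook facts, we quote only \eqref{eq:lower} and the classical Lemma~\ref{lem:polygon}.

Section~\ref{sec:prelim} fixes notation and records two known lemmas. Sections~\ref{sec:decomposition} and~\ref{sec:recombination} contain the decomposition and the recombination. Section~\ref{sec:three} treats hollow sets in rank three, and Section~\ref{sec:proof} deduces the theorems.

\section{Preliminaries}\label{sec:prelim}

The rank $r$ is fixed throughout. We write $\Z_n=\Z/n\Z$, and $\cO_p$ for the ring of $p$-adic integers. A sequence is a finite multiset, $|S|$ is its length, and $S=TR$ means that the terms of $S$ are partitioned into $T$ and $R$. The set of sums of $t$-term subsequences of $S$ is $\Sigma_t(S)$. Let $H(S)$ be the subgroup generated by the differences of terms of $S$; it is trivial if $S$ is empty. Then $\Sigma_t(S)\subseteq tx+H(S)$ for every term $x$ of $S$.

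\begin{definition}
A sequence $U$ is \emph{$h$-complete} if $\Sigma_t(U)$ is a full coset of $H(U)$ for every integer $t$ with $h\le t\le|U|-h$.
\end{definition}

This is a finite form of \cite[Definition~2.2]{HZ}. An $h$-complete sequence can stand in for a constant one, because
\begin{equation}\label{eq:imitate}
tx\in\Sigma_t(U)\qquad\text{for every term $x$ of $U$ and every integer $t\in[h,|U|-h]$.}
\end{equation}

The \emph{density} of a set $Z$ in a coset $C$ is $|Z\cap C|/|C|$. We use two simple facts about subgroups of $\Z_n^r$. A strictly monotone chain of them has at most $r\log_2n$ steps. If $H'\le H$ and $Z$ has density $\delta$ in a coset of $H$, then by averaging it has density at least $\delta$ in some coset of $H'$.

In asymptotic statements $n$ runs through an infinite set $\cN$ of positive integers. Sequences and group elements may depend on $n$ without this being shown in the notation.

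The next lemma is \cite[Proposition~1.3]{Zakharov}. We recall Zakharov's proof.

\begin{lemma}\label{lem:weak}
Every prime $p$ satisfies $w(\Z_p^r)\le\binom{2r-1}{r}+1$.
\end{lemma}

\begin{proof}
Suppose that a $p$-hollow set $A$ is larger. The polynomials $f$ in $r$ variables of degree less than $r$ form a space of dimension $\binom{2r-1}{r}$. So some $g\colon A\to\Z_p$, vanishing at one point but not everywhere, satisfies $\sum_{v\in A}g(v)f(v)=0$ for all such $f$. Put $F(v_1,\dots,v_p)=\prod_{j=1}^r\bigl(1-(v_{1j}+\dots+v_{pj})^{p-1}\bigr)$. On $A^p$ this is the indicator of the diagonal, so
\[
\sum_{v_1,\dots,v_{p-1}\in A}g(v_1)\cdots g(v_{p-1})F(v_1,\dots,v_p)=g(v_p)^{p-1}\qquad(v_p\in A).
\]
Since $\deg F=r(p-1)$, a monomial involving $v_p$ has degree less than $r$ in one of $v_1,\dots,v_{p-1}$, and contributes nothing. Thus the left side is constant, while the right side takes both values $0$ and $1$.
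\end{proof}

Hollowness is preserved by subsets and by affine isomorphisms. The case $r=2$ therefore shows that
\begin{equation}\label{eq:plane}
\text{a $p$-hollow set has at most four points on any affine plane.}
\end{equation}

\begin{lemma}[\cite{Arkinstall,Rabinowitz}]\label{lem:polygon}
A convex lattice polygon with no interior lattice point either lies between two consecutive parallel lattice lines, or is lattice equivalent to the triangle with vertices $(0,0)$, $(2,0)$, $(0,2)$.
\end{lemma}

\section{Decomposition into complete subsequences}\label{sec:decomposition}

\begin{proposition}\label{prop:decomposition}
Let $\varepsilon>0$, and let a sequence $S$ over $\Z_n^r$ be given for each $n\in\cN$. After passing to an infinite subset of $\cN$, there are an integer $\ell$ independent of $n$ and disjoint $o(n)$-complete subsequences $U_1,\dots,U_\ell$ of $S$ that together omit at most $\varepsilon n$ terms.
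\end{proposition}

The proof comes after three lemmas. The first adapts the first half of \cite[Lemma~3.2]{HZ} to arbitrary moduli.

\begin{lemma}\label{lem:growth}
There is $c=c(r)>0$ with the following property. Let $A\subseteq\Z_n^r$ generate $H$, and let $Z$ be a subset of a coset of $H$, of density $\delta\in(0,1/2]$. Then for some $u\in A$, the density $\delta'$ of $Z\cup(Z+u)$ satisfies $(\delta')^{1/(4r)}\ge\delta^{1/(4r)}+c/n$.
\end{lemma}

\begin{proof}
Choose generators $u_1,u_2,\ldots\in A$ of $H$, each outside the group generated by its predecessors. Let $d_i\in[2,n]$ be the order of $u_i$ modulo that group. Every element of $H$ is uniquely of the form $\sum j_iu_i$ with $0\le j_i<d_i$. As $\prod d_i\le n^r$, there are at most $r\log_2n$ indices, and at most $2r$ of them have $d_i>\sqrt n$.

Put $\gamma=(2\delta)^{1/(4r)}$, so that $n^{-1/4}\le\gamma\le1$. Let $D\subseteq H$ be defined by requiring $j_i<\gamma d_i$ whenever $d_i>\sqrt n$. Then $|D|\ge\gamma^{2r}|H|\ge2|Z|$. Each element of $D$ is a sum of at most $2r\gamma n+r\sqrt n\log_2n\le C\gamma n$ elements of $A$, where $C=C(r)\ge1$.

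Write $\beta(g)=|(Z+g)\setminus Z|$. Since $\sum_{g\in D}|(Z+g)\cap Z|\le|Z|^2$, some $g\in D$ has $\beta(g)\ge|Z|/2$. Since $\beta(g+g')\le\beta(g)+\beta(g')$, some $u\in A$ has $\beta(u)\ge|Z|/(2C\gamma n)$. For this $u$,
\[
(\delta')^{1/(4r)}\ge\delta^{1/(4r)}\Bigl(1+\frac1{2C\gamma n}\Bigr)^{1/(4r)}
\ge\delta^{1/(4r)}\Bigl(1+\frac1{16rC\gamma n}\Bigr)
\ge\delta^{1/(4r)}+\frac1{32rCn}.\qedhere
\]
\end{proof}

Greedy pairing now produces a set of sums that is dense and almost invariant.

\begin{lemma}\label{lem:greedy}
Let $m$ be a positive integer and $S$ a sequence over $\Z_n^r$ with $|S|>4m$. Then $S=TR$ with $|T|\le4m$, and there is a set $Z\subseteq\Sigma_{|T|/2}(T)$ that lies in a coset of $H(R)$, has density at least $\min\{1/2,(cm/n)^{4r}\}$ there, and satisfies
\begin{equation}\label{eq:invariant}
|(Z+x-y)\setminus Z|\le|H(R)|/m\qquad\text{for all terms $x,y$ of $R$.}
\end{equation}
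\end{lemma}

\begin{proof}
Start with $T$ empty, $R=S$ and $Z=\{0\}$, and repeat the following step $2m$ times. Choose two terms $x,y$ of $R$ for which $Z'=(Z+x)\cup(Z+y)$ is largest, and move them to $T$. Replace $Z$ by the intersection of $Z'$ with a coset of the new group $H(R)$ in which $Z'$ is densest.

The set $Z'$ lies in a coset of the old group $H(R)$, so the new $Z$ is at least as dense as $Z'$. By Lemma~\ref{lem:growth}, the required density is reached within $m$ steps, and it never decreases. Densities are at most $1$, so one of the next $m$ steps raises the density by at most $1/m$. The state just before that step satisfies \eqref{eq:invariant}.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
For every $\eta>0$ there is $K=K(r,\eta)$ such that the following holds for all large $n$. From any sequence $S$ over $\Z_n^r$ one can delete at most $\eta n$ terms so that the rest is
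\begin{enumerate}
\item[(a)] $\eta n$-complete, or
\item[(b)] contained in $K$ cosets of a subgroup of order at most $|H(S)|/\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $|S|>\eta n$, since otherwise (a) holds vacuously.

We first set aside a small reserve, using nested spanning sets as in \cite[Lemma~2.1]{HZr}. Put $s=\lceil\sqrt n\rceil$ and $L=1+\lfloor r\log_2n\rfloor$. Every nonempty sequence has a nonempty subsequence of length at most $L$ with the same group $H(\cdot)$. Starting from $S$, remove such a subsequence $sL$ times in succession; this uses $o(n)$ terms. The groups form a descending chain with at most $L$ distinct members. Hence $s$ consecutive subsequences $B_1,\dots,B_s$ have the same group $G$. Let $U$ be what remains of $S$ just before $B_1$ is removed, so that $H(U)=G$.

Remove $B_1,\dots,B_s$ from $U$ and apply Lemma~\ref{lem:greedy} three times in succession, with $m=\lfloor\eta n/20\rfloor$. This gives
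\[
U=TR,\qquad T=B_1\cdots B_sT_1T_2T_3,\qquad |S|-|R|\le12m+o(n)\le\eta n,
\]
and sets $Z_i\subseteq\Sigma_{|T_i|/2}(T_i)$. Put $H=H(R)$. After restricting $Z_1$ and $Z_2$ to suitable cosets, each $Z_i$ lies in a coset of $H$ and has density at least $\delta$ there, where $\delta>0$ depends only on $r$ and $\eta$. The set $Z_3$ satisfies \eqref{eq:invariant}. If $[G:H]\ge\sqrt n$, then $R$ satisfies (b) with one coset. Assume therefore that $[G:H]<\sqrt n$.

\emph{Case 1: $Z_1+Z_2+Z_3$ is a full coset of $H$.}
Let $X_j$ be the image modulo $H$ of the sumset $B_1+\dots+B_j$, formed by taking one term from each summand. It lies in a coset of $G/H$. If $|X_{j+1}|=|X_j|$, then $X_j$ is invariant under the differences of $B_{j+1}$, which generate $G$. So the sets $X_j$ grow strictly until they fill a coset of $G/H$, and $X_s$ fills one. Thus $B_1+\dots+B_s+Z_1+Z_2+Z_3$ is a full coset of $G$. It is contained in $\Sigma_k(T)$ for some $k\le|T|\le\eta n$. If $\eta n\le t\le|U|-\eta n$, then $0\le t-k\le|R|$, and adding any $t-k$ terms of $R$ shows that $\Sigma_t(U)$ is a full coset of $G$. So $U$ satisfies (a).

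\emph{Case 2: $Z_1+Z_2+Z_3$ is not a full coset of $H$.}
We use the standard Fourier argument for three dense sets. Translate each $Z_i$ into $H$, and take $g\in H\setminus(Z_1+Z_2+Z_3)$. For a character $\chi$ of $H$, put $\widehat Z(\chi)=|H|^{-1}\sum_{z\in Z}\chi(z)$. Then
\[
\sum_\chi\widehat Z_1(\chi)\widehat Z_2(\chi)\widehat Z_3(\chi)\overline{\chi(g)}=0.
\]
The trivial character contributes at least $\delta^3$, and $\sum_\chi|\widehat Z_1(\chi)\widehat Z_2(\chi)|\le1$ by Cauchy--Schwarz and Parseval. Hence $|\widehat Z_3(\chi)|\ge\delta^3$ for some nontrivial $\chi$. For terms $x,y$ of $R$, \eqref{eq:invariant} gives $|\chi(x-y)-1|\,|\widehat Z_3(\chi)|\le2/m$. Therefore
\[
|\chi(x-y)-1|\le C/n,\qquad\text{where }C=C(r,\eta).
\]
The values of $\chi$ are $n$th roots of unity, and only boundedly many of these lie within $C/n$ of $1$. So $R$ lies in a bounded number $K$ of cosets of $\ker\chi$. Moreover, the differences $x-y$ generate $H$, so one of them has $\chi(x-y)\ne1$. A root of unity of order $d>1$ is at distance at least $4/d$ from $1$. Hence $[H:\ker\chi]\ge4n/C\ge\sqrt n$, and $R$ satisfies (b).
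\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decomposition}]
We prove the statement under the assumption $|H(S)|\le n^{j/2}$, by induction on $j$. The case $j=2r$ is the general one. If $j=0$, then $S$ is constant, hence $0$-complete.

Let $j\ge1$. If for every $\eta>0$ alternative (a) holds for infinitely many $n\in\cN$, then a diagonal choice of $n$ proves the statement with $\ell=1$. Otherwise (a) fails for some $\eta$ and all large $n\in\cN$. It then fails for all smaller $\eta$, so we may assume $\eta\le\varepsilon/2$. By (b), all but $\varepsilon n/2$ terms of $S$ split into $K$ subsequences $S'$, each with $|H(S')|\le n^{(j-1)/2}$. Apply the induction hypothesis to each in turn, with $\varepsilon/(2K)$ in place of $\varepsilon$.
\end{proof}

\section{Recombination over the \texorpdfstring{$p$}{p}-adic integers}\label{sec:recombination}

By \eqref{eq:imitate}, it remains to treat boundedly many points with large multiplicities. In this section $\ell$ is fixed, and points $x_1,\dots,x_\ell\in\Z_n^r$ are given for each $n\in\cN$.

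\begin{proposition}\label{prop:recombination}
Let $W$ be as in Theorem~\ref{thm:transfer}, and let $c_1,\dots,c_\ell$ be positive constants with sum greater than $W$. Then there are $\rho>0$ and $I\subseteq\{1,\dots,\ell\}$ such that, for infinitely many $n\in\cN$, the equations
\begin{equation}\label{eq:solution}
\sum_{i\in I}k_i=n,\qquad\sum_{i\in I}k_ix_i=0
\end{equation}
have a solution in integers with $\rho n\le k_i\le(c_i-\rho)n$.
\end{proposition}

For nonempty $I\subseteq\{1,\dots,\ell\}$, let $\Lambda_n(I)$ be the group of $\lambda\in\Z^I$ for which some affine function $f\colon\Z_n^r\to\Z_n$ has $f(x_i)\equiv\lambda_i$ for all $i\in I$. There are countably many pairs $(I,\lambda)$. Shrinking $\cN$ by a diagonal argument, we may assume that each statement $\lambda\in\Lambda_n(I)$ is eventually true or eventually false. The vectors $\lambda$ for which it is eventually true form a subgroup $\Lambda(I)$ of $\Z^I$, containing $\mathbf 1=(1,\dots,1)$. A probability vector $\theta\in\R^\ell$ with support $I$ is \emph{admissible} if
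\[
\lambda\cdot\theta:=\sum_{i\in I}\lambda_i\theta_i\in\Z\qquad\text{for all }\lambda\in\Lambda(I).
\]

\begin{lemma}\label{lem:realize}
Let $\theta$ be admissible with support $I$, and let $\rho>0$. For all large $n\in\cN$, the equations \eqref{eq:solution} have a solution in integers with $|k_i/n-\theta_i|<\rho$ for all $i\in I$.
\end{lemma}

\begin{proof}
We may assume $\rho<1/(2\ell)$. Let $\Gamma_n$ be the group of $k\in\Z_n^I$ with $\sum k_i=0$ and $\sum k_ix_i=0$. It is the annihilator of the group of vectors $(f(x_i))_{i\in I}$ with $f$ affine. By duality in $\Z_n^I$, the mean of $e(\lambda\cdot k/n)$ over $k\in\Gamma_n$ is $1$ if $\lambda\in\Lambda_n(I)$ and $0$ otherwise, where $e(t)=e^{2\pi it}$.

On $(\R/\Z)^I$ put $F(y)=\prod_{i\in I}\max\{0,1-\|y_i\|/\rho\}$, where $\|\cdot\|$ is the distance to $\Z$. Its Fourier coefficients are nonnegative and summable. By dominated convergence and admissibility,
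\[
\frac1{|\Gamma_n|}\sum_{k\in\Gamma_n}F(k/n-\theta)
=\sum_{\lambda\in\Lambda_n(I)}\widehat F(\lambda)e(-\lambda\cdot\theta)
\longrightarrow\sum_{\lambda\in\Lambda(I)}\widehat F(\lambda)\ge\widehat F(0)>0.
\]
So for large $n$ some $k\in\Gamma_n$ has integer representatives with $|k_i/n-\theta_i|<\rho$. Their sum is a multiple of $n$ within $n/2$ of $n$, so it equals $n$.
\end{proof}

The next lemma is a standard fact, close to Cassels's embedding theorem \cite{Cassels}.

\begin{lemma}\label{lem:padic}
If a finite system of polynomial equations over $\Z$ is solvable modulo infinitely many $n$, then it is solvable in $\cO_p$ for infinitely many primes $p$.
\end{lemma}

\begin{proof}
The ideal generated by the polynomials contains no nonzero integer, since all those $n$ would divide it. By the Nullstellensatz there is a solution in a number field. It lies in $\Z[\alpha,1/N]$ for some algebraic integer $\alpha$ and some positive integer $N$. Like every nonconstant integer polynomial, the minimal polynomial of $\alpha$ has a root modulo infinitely many primes $p$. If $p$ divides neither $N$ nor the discriminant, Hensel's lemma lifts that root to $\cO_p$. This gives a ring homomorphism $\Z[\alpha,1/N]\to\cO_p$.
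\end{proof}

In place of the minimum-volume simplex of \cite{HZ}, we use the lifting to a paraboloid that is familiar from Delaunay triangulations.

\begin{lemma}\label{lem:convex}
Let $X\subseteq\R^\ell$ be compact. Suppose that any $W+1$ distinct points of $X$ have a convex combination, with all coefficients less than $1$, that lies in $X$. Then every $b\in\conv X$ is a convex combination of at most $W$ points of $X$.
\end{lemma}

\begin{proof}
The convex hull of $\{(\theta,|\theta|^2):\theta\in X\}$ is compact. So among the convex combinations $b=\sum\gamma_\nu\theta^\nu$ of points of $X$, one minimizes $\sum\gamma_\nu|\theta^\nu|^2$. We may assume that its points are distinct and its coefficients positive. If it has more than $W$ points, the hypothesis gives a convex combination $\theta^*=\sum\alpha_\nu\theta^\nu\in X$ with all $\alpha_\nu<1$. For small $t>0$, replace $\gamma_\nu$ by $\gamma_\nu-t\alpha_\nu$ and give $\theta^*$ the weight $t$. This preserves $b$ and changes the minimized sum by $t\bigl(|\theta^*|^2-\sum\alpha_\nu|\theta^\nu|^2\bigr)$, which is negative by strict convexity.
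\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recombination}]
Choose finitely many generators of each $\Lambda(I)$. Consider the equations
\[
f_{I,\lambda}(y_i)=\lambda_i\qquad(i\in I,\ \lambda\text{ a chosen generator of }\Lambda(I)),
\]
over all nonempty $I$. The unknowns are the coordinates of $y_1,\dots,y_\ell$ and the coefficients of the affine functions $f_{I,\lambda}$ in $r$ variables. This system is solvable modulo every large $n\in\cN$, with $y_i=x_i$. By Lemma~\ref{lem:padic}, we can fix a prime $p$ with $w(\Z_p^r)\le W$ and a solution in $\cO_p$.

Let $\Theta$ be the set of probability vectors $\theta\in\Z[1/p]^\ell$ for which $y(\theta)=\sum\theta_iy_i$ lies in $\cO_p^r$. It contains the standard basis vectors. Every $\theta\in\Theta$ is admissible: if $I$ is its support and $\lambda$ is a chosen generator of $\Lambda(I)$, then
\[
\lambda\cdot\theta=f_{I,\lambda}(y(\theta))\in\Z[1/p]\cap\cO_p=\Z.
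\]

Take $\theta^0,\dots,\theta^W\in\Theta$. The reductions of the $y(\theta^\nu)$ modulo $p$ are not $W+1$ distinct points of a $p$-hollow set. Hence there are integers $0\le a_\nu<p$ with $\sum a_\nu=p$ and $\sum a_\nu y(\theta^\nu)\in p\cO_p^r$; if two reductions coincide, use the coefficients $1$ and $p-1$. Then $\sum(a_\nu/p)\theta^\nu\in\Theta$. Only finitely many vectors $(a_\nu)$ are possible, so this property passes to the closure $X$ of $\Theta$ in $\R^\ell$.

Thus Lemma~\ref{lem:convex} applies to $X$ and to the probability vector $b$ with $b_i=c_i/(c_1+\dots+c_\ell)$. One of the at most $W$ points representing $b$ has weight at least $1/W$, so its $i$th coordinate is at most $Wb_i<c_i$ for every $i$. A nearby point $\theta\in\Theta$ is admissible and has $\theta_i<c_i$ for every $i$. Let $I$ be its support, and apply Lemma~\ref{lem:realize} with $\rho=\frac12\min_{i\in I}\min\{\theta_i,c_i-\theta_i\}$.
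\end{proof}

\section{Hollow sets in rank three}\label{sec:three}

\begin{proposition}\label{prop:nine}
All sufficiently large primes $p$ satisfy $w(\Z_p^3)\le9$.
\end{proposition}

We reduce this to the classical bound $w(\Z_3^3)\le9$ for caps \cite{Bose}, which has the following well-known proof (see \cite{DM}). Suppose that ten points form a $3$-hollow set in $\Z_3^3$. Each of the $45$ pairs lies on $4$ planes. By \eqref{eq:plane}, each of the $13$ classes of parallel planes accounts for at most $6+6+1=13$ pairs. But $13\cdot13<4\cdot45$.

The next lemma is a form of Zakharov's nine-vertex bound for hollow polytopes, proved here by a shrinking argument in the style of Doignon \cite{Doignon}. We have not seen the appendix mentioned in the introduction, and claim no priority for this lemma or its proof.

\begin{lemma}\label{lem:polytope}
Let $P\subseteq\R^3$ be a three-dimensional lattice polytope with no interior lattice point and at most four vertices on each facet. Then $P$ has at most nine vertices.
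\end{lemma}

\begin{proof}
Suppose not. Then there is a ten-point set $Y\subseteq P\cap\Z^3$ in convex position with at most four points on each facet of $P$. Choose one for which $\conv Y$ is minimal under inclusion.

Let $z$ be a lattice point of $(\conv Y)\setminus Y$. We claim that $z\in\conv(Y\setminus\{v\})$ for every $v\in Y$. Otherwise, replacing $v$ by $z$ preserves convex position and shrinks the convex hull. A facet $F$ of $P$ containing $z$ has $z\in\conv(Y\cap F)$, so it also contains $v$. Hence no facet gains a point, which contradicts minimality.

The point $z$ lies on some facet $F$ of $P$. For any such $F$, the claim gives $z\in\conv((Y\cap F)\setminus\{v\})$ for every $v\in Y\cap F$. Since $|Y\cap F|\le4$, it follows that
\begin{equation}\label{eq:crossing}
\text{$Y\cap F$ is the vertex set of a quadrilateral whose diagonals cross at $z$.}
\end{equation}

As $w(\Z_3^3)\le9$, there are $a,b,c\in Y$, not all equal, with $z=(a+b+c)/3\in\Z^3$. Convex position gives $z\notin Y$, and a facet $F$ containing $z$ contains $a,b,c$. If these three are distinct, the crossing in \eqref{eq:crossing} lies on a side of the triangle $abc$, so it is not the centroid. If, say, $a=b\ne c$, then $(a+2c)/3$ is a second lattice point of $F\cap(\conv Y)\setminus Y$, and the diagonals cannot cross at both.
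\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nine}]
Suppose that for each $p$ in an infinite set $\cN$ of primes, $x_1,\dots,x_{10}\in\Z_p^3$ are distinct and form a $p$-hollow set. Define $\Lambda=\Lambda(\{1,\dots,10\})$ as in Section~\ref{sec:recombination}. By Lemma~\ref{lem:realize}, no probability vector with full support is admissible.

Extend the primitive vector $\mathbf1$ to a basis $\mathbf1,\lambda^1,\dots,\lambda^d$ of $\Lambda$. Put $y_i=(\lambda^1_i,\dots,\lambda^d_i)\in\Z^d$ and $P=\conv\{y_1,\dots,y_{10}\}$, a polytope of dimension $d$. An interior lattice point of $P$ could be written as $\sum\theta_iy_i$ for a probability vector $\theta$ with full support, and this $\theta$ would be admissible. So $d\ge1$, and $P$ has no interior lattice point.

For large $p\in\cN$ there is an affine map $f\colon\Z_p^3\to\Z_p^d$ with $f(x_i)\equiv y_i$. The $y_i$ affinely span $\R^d$, so $f$ is surjective for large $p$. In particular $d\le3$. For large $p$, the reduction of a given rational hyperplane of $\R^d$ pulls back under $f$ to a plane. So by \eqref{eq:plane}, such a hyperplane contains $y_i$ for at most four indices $i$.

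Suppose that $d\le2$. If $d=1$, then $P$ is a unit segment, and if $d=2$, then Lemma~\ref{lem:polygon} applies. So either two rational hyperplanes cover all the $y_i$, or $P$ is a triangle. The first case allows at most $8$ indices. In the second, all the $y_i$ lie on the three sides and each vertex lies on two, which allows at most $3\cdot4-3=9$.

Hence $d=3$, and $f$ is bijective. If some $y_j$ were a convex combination of the others, we would have $Ny_j=\sum_{i\ne j}a_iy_i$ with integers $a_i\ge0$ of sum $N\ge1$. Then $(p-N)x_j+\sum_{i\ne j}a_ix_i=0$, contradicting hollowness for large $p$. So $P$ has ten vertices, at most four on each facet. This contradicts Lemma~\ref{lem:polytope}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Suppose that the bound fails. Then for some $\varepsilon>0$ and infinitely many $n$, a sequence $S$ of length $\lceil(W+2\varepsilon)n\rceil$ over $\Z_n^r$ has no $n$ terms with sum zero. Take $U_1,\dots,U_\ell$ from Proposition~\ref{prop:decomposition}. Passing to a further subset of moduli, we may assume that $|U_i|/n\to c_i$, with $\sum c_i\ge W+\varepsilon$. Discard the $U_i$ with $c_i=0$, and for large $n$ choose a term $x_i$ of each remaining $U_i$.

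For infinitely many $n$, Proposition~\ref{prop:recombination} gives a solution of \eqref{eq:solution} with $\rho n\le k_i\le(c_i-\rho)n$ for $i\in I$. Since $U_i$ is $o(n)$-complete, \eqref{eq:imitate} shows for large $n$ that some $k_i$ terms of $U_i$ have sum $k_ix_i$. Together these are $n$ terms of $S$ with sum zero, a contradiction. The last assertion of the theorem follows from Lemma~\ref{lem:weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:nine} allows $r=3$ and $W=9$ in Theorem~\ref{thm:transfer}, which gives the upper bound. For odd $n$ it is matched by \eqref{eq:lower}.
\end{proof}

\medskip
\noindent\textbf{Statement of AI.} This paper, including its proofs, was written by an AI model.

\begin{thebibliography}{99}

\bibitem{AD} N.~Alon and M.~Dubiner, \emph{A lattice point problem and additive number theory}, Combinatorica \textbf{15} (1995), 301--309.

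\bibitem{Arkinstall} J.~R.~Arkinstall, \emph{Minimal requirements for Minkowski's theorem in the plane I}, Bull. Austral. Math. Soc. \textbf{22} (1980), 259--274.

\bibitem{Bose} R.~C.~Bose, \emph{Mathematical theory of the symmetrical factorial design}, Sankhy\=a \textbf{8} (1947), 107--166.

\bibitem{Cassels} J.~W.~S.~Cassels, \emph{An embedding theorem for fields}, Bull. Austral. Math. Soc. \textbf{14} (1976), 193--198.

\bibitem{DM} B.~L.~Davis and D.~Maclagan, \emph{The card game SET}, Math. Intelligencer \textbf{25} (2003), no.~3, 33--40.

\bibitem{Doignon} J.-P.~Doignon, \emph{Convexity in cristallographical lattices}, J. Geom. \textbf{3} (1973), 71--85.

\bibitem{Elsholtz} C.~Elsholtz, \emph{Lower bounds for multidimensional zero sums}, Combinatorica \textbf{24} (2004), 351--358.

\bibitem{EGZ} P.~Erd\H{o}s, A.~Ginzburg and A.~Ziv, \emph{Theorem in the additive number theory}, Bull. Res. Council Israel \textbf{10F} (1961), 41--43.

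\bibitem{GG} W.~Gao and A.~Geroldinger, \emph{Zero-sum problems in finite abelian groups: a survey}, Expo. Math. \textbf{24} (2006), 337--369.

\bibitem{HZr} D.~Han and H.~Zhang, \emph{On the Erd\H{o}s--Ginzburg--Ziv problem for $\Z_n^r$}, arXiv:2610.40095, 2026.

\bibitem{HZ} D.~Han and H.~Zhang, \emph{On the Erd\H{o}s--Ginzburg--Ziv problem for $\Z_n^3$}, arXiv preprint, November 2026.

\bibitem{Harborth} H.~Harborth, \emph{Ein Extremalproblem f\"ur Gitterpunkte}, J. Reine Angew. Math. \textbf{262/263} (1973), 356--360.

\bibitem{PZ} C.~Pohoata and D.~Zakharov, \emph{Zero subsums in vector spaces over finite fields}, arXiv:2009.08846, 2020.

\bibitem{Rabinowitz} S.~Rabinowitz, \emph{A census of convex lattice polygons with at most one interior lattice point}, Ars Combin. \textbf{28} (1989), 83--96.

\bibitem{Reiher} C.~Reiher, \emph{On Kemnitz' conjecture concerning lattice-points in the plane}, Ramanujan J. \textbf{13} (2007), 333--337.

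\bibitem{Zakharov} D.~Zakharov, \emph{Convex geometry and the Erd\H{o}s--Ginzburg--Ziv problem}, Discrete Anal. (2026), Paper No.~3; arXiv:2002.09892.

\end{thebibliography}

\end{document}
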